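\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the large time asymptotics\\ for Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Lindgren proved that solutions of $\partial_t(|v|^{p-2}v)=\Delta_pv$ with zero boundary values converge, after an exponential rescaling, to extremals of the Poincar\'e inequality. We give a short proof of their theorem. It starts from an elementary argument showing that the Dirichlet integral is nonincreasing along every weak solution. The rescaled solution is then a minimizing family for the Poincar\'e inequality, and no limits of sequences of solutions need to be taken. The proof gives convergence in $W^{1,p}_0(\Omega)$ for all weak solutions on an arbitrary bounded domain $\Omega$.
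\end{abstract}

\section{Introduction}
Fix a bounded domain $\Omega\subset\R^n$, an exponent $p\in(1,\infty)$ and its conjugate $q:=p/(p-1)$. The subject of this note is {\it Trudinger's equation}
$$
\partial_t(|v|^{p-2}v)=\Delta_pv:=\text{div}(|Dv|^{p-2}Dv),
$$
a homogeneous relative of the heat equation that goes back to \cite{Tru}.

\medskip
\par {\bf Dirichlet boundary condition}. Given $g\in L^p(\Omega)$, consider the problem
\begin{equation}\label{IVP}
\begin{cases}
\partial_t(|v|^{p-2}v)=\Delta_pv &\text{in }\Omega\times(0,\infty)\\
v=0 &\text{on }\partial\Omega\times[0,\infty)\\
v=g &\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
The decay of its solutions is governed by the best constant $\lambda_p>0$ in the {\it Poincar\'e inequality}
\begin{equation}\label{Poincare}
\lambda_p\int_\Omega|u|^pdx\le\int_\Omega|Du|^pdx\quad(u\in W^{1,p}_0(\Omega)).
\end{equation}
We call $u$ {\it extremal} when the two sides agree, and we allow $u\equiv0$. We will prove the following statement, in which $\mu_p:=\lambda_p^{1/(p-1)}$. Weak solutions are defined in Section \ref{Weak}.

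\begin{mainthm}\label{Main}
(i) For every weak solution $v$ of \eqref{IVP}, the limit
$$
u:=\lim_{t\rightarrow\infty}e^{\left(\frac{\lambda_p}{p-1}\right)t}v(\cdot,t)
$$
exists in $W^{1,p}_0(\Omega)$, hence in $L^p(\Omega)$, and is extremal for \eqref{Poincare}. If $u\not\equiv0$, then $v(\cdot,t)\not\equiv0$ for all $t\ge0$, and
\begin{equation}\label{Quotients}
\lim_{t\rightarrow\infty}\frac{\displaystyle\int_\Omega|Dv(x,t)|^pdx}{\displaystyle\int_\Omega|v(x,t)|^pdx}=\lambda_p,\qquad
\lim_{t\rightarrow\infty}\frac{\||v(\cdot,t)|^{p-2}v(\cdot,t)\|^q_{L^q(\Omega)}}{\||v(\cdot,t)|^{p-2}v(\cdot,t)\|^q_{W^{-1,q}(\Omega)}}=\mu_p.
\end{equation}
(ii) For every $g\in L^p(\Omega)$, problem \eqref{IVP} has a weak solution.
\end{mainthm}

This contains the main theorem of Hynd and Lindgren \cite[Theorem 1]{HL}. They obtain convergence in $L^p(\Omega)$ and the second limit in \eqref{Quotients} for all weak solutions. They obtain convergence in $W^{1,p}_0(\Omega)$ and the first limit for a solution built by time discretization. As in \cite{HL}, nothing is assumed about $\partial\Omega$ or the sign of $v$. For nonnegative solutions see also \cite{MV,SV,LL}, and for an abstract counterpart of the $L^p$ statement see \cite[Theorem 1.3]{HL2}. Where Otto's uniqueness theorem \cite{Otto} applies (see also \cite{ALP}), the distinction between one solution and all solutions disappears; we do not use uniqueness.

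\medskip
\par {\bf Method of proof}. The argument in \cite{HL} combines the monotonicity of the second quotient in \eqref{Quotients}, a compactness theorem for sequences of solutions, and an iterated contradiction argument that fixes the sign of the limit. A further passage to the limit is needed for the gradients. We use none of these steps. Put
$$
N(t):=\int_\Omega|v(x,t)|^pdx,\qquad E(t):=\int_\Omega|Dv(x,t)|^pdx.
$$
We show that every weak solution satisfies $N'=-qE$ and that $E$ is nonincreasing. The second fact comes from testing the equation on a time interval with the single function $v(\cdot,\sigma)$, where $\sigma$ is a time at which $E$ is least. Now $e^{q\lambda_pt}N(t)$ decreases to a limit $S$, and because $E$ is monotone this asymptotic relation may be differentiated: $e^{q\lambda_pt}E(t)\rightarrow\lambda_pS$. The rescaled solution therefore approaches the set of extremals with $\int_\Omega|u|^pdx=S$. This set has at most two points, and continuity in time selects one.

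Apart from textbook functional analysis and Rellich's theorem, the only result we quote is one that \cite{HL} also requires, the simplicity of $\lambda_p$ \cite{Lq}:
\begin{equation}\label{Simple}
\text{\it on any bounded domain, the extremals of \eqref{Poincare} form a one dimensional space.}
\end{equation}

Several of the ingredients have precedents. Our proof of the identity $N'=-qE$ is the difference quotient argument of Alt and Luckhaus \cite[Lemma 1.5]{AL}. The monotonicity of $E$ is an instance of the decay of the slope along gradient flows of convex functionals. This is proved in \cite[Theorem 2.4.15]{AGS} for limits of discrete schemes, and by Shimoyama \cite[Theorem 1.7]{Shi} for general curves of maximal slope by means of an arclength parametrization. We give a direct proof of a few lines. The decay of $e^{q\lambda_pt}N(t)$ is \cite[Corollary 2.3]{HL}, and a cruder form of our estimate \eqref{Tauber} is used in \cite[Corollary 2.10]{HL} to bound $E$. Sharpening it to a limit is the classical monotone density argument \cite[Theorem 1.7.2]{BGT}. Our contribution is the shorter route through these ideas.

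\medskip
\par Section \ref{Weak} establishes the two properties of $N$ and $E$, and Section \ref{Large} deduces Theorem \ref{Main}(i). Section \ref{Related} comments on the Robin, Neumann and fractional problems. Part (ii) is a classical existence statement (see \cite{AL} and the references in \cite[Section 2]{HL}). We prove it in Appendix \ref{Exist} so that the note is self-contained.

\section{Weak solutions}\label{Weak}
Let $V:=W^{1,p}_0(\Omega)$ with the uniformly convex norm $\|u\|_V:=\|Du\|_p$, where $\|\cdot\|_p$ is the $L^p$ norm on $\Omega$. We set $\|u\|_V:=\infty$ for $u\in L^p(\Omega)\setminus V$, and write $\|\cdot\|_*$ for the dual norm on $V^*=W^{-1,q}(\Omega)$. The embedding $V\subset L^p(\Omega)$ is compact and dense, and by duality so is $L^q(\Omega)\subset V^*$. Closed balls of $L^q(\Omega)$ are weakly compact, so they are closed, and thus compact, in $V^*$.

Define a homeomorphism $J:L^p(\Omega)\rightarrow L^q(\Omega)$ and an operator $A:V\rightarrow V^*$ by
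$$
Ju:=|u|^{p-2}u,\qquad \langle Au,\phi\rangle:=\int_\Omega|Du|^{p-2}Du\cdot D\phi\,dx.
$$
Then $\|Ju\|_q^q=\|u\|_p^p$ and $\|Au\|_*^q=\langle Au,u\rangle=\|u\|_V^p$. Young's inequality gives
\begin{align}
\frac1q\left(\|a\|_p^p-\|b\|_p^p\right)&\le\langle Ja-Jb,a\rangle &&(a\in V,\ b\in L^p(\Omega)),\label{YoungJ}\\
\langle Ab,a\rangle&\le\frac1q\|b\|_V^p+\frac1p\|a\|_V^p &&(a,b\in V).\label{YoungA}
\end{align}
We abbreviate $v(\cdot,t)$ to $v(t)$, and adopt the notion of solution used in \cite{HL}.

\begin{defn}
A function $v\in L^\infty(0,\infty;L^p(\Omega))\cap L^p(0,\infty;V)$ is a {\it weak solution} of \eqref{IVP} if $v(0)=g$ and
$$
\int_0^\infty\!\!\int_\Omega|v|^{p-2}v\,\psi_t\,dxdt=\int_0^\infty\!\!\int_\Omega|Dv|^{p-2}Dv\cdot D\psi\,dxdt
$$
for all $\psi\in C_c^\infty(\Omega\times(0,\infty))$.
\end{defn}

The integral identity says that the distributional time derivative of $Jv$ is $-Av$, which belongs to $L^q(0,\infty;V^*)$. After a change on a null set of times, $Jv$ is therefore continuous from $[0,\infty)$ into $V^*$, with all its values in a closed ball of $L^q(\Omega)$. As in \cite{HL}, pointwise statements in $t$, including $v(0)=g$, refer to this representative. The equation becomes
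\begin{equation}\label{Eqn}
Jv(s)-Jv(t)=\int_s^tAv(r)\,dr\quad(0\le s\le t).
\end{equation}

We need two standard lemmas.

\begin{lem}\label{LSC}
If $u_k,u\in L^p(\Omega)$ and $Ju_k\rightarrow Ju$ in $V^*$, then
$$
\|u\|_p\le\liminf_{k\rightarrow\infty}\|u_k\|_p\quad\text{and}\quad\|u\|_V\le\liminf_{k\rightarrow\infty}\|u_k\|_V.
$$
\end{lem}
\begin{proof}
The first inequality holds because closed balls of $L^q(\Omega)$ are closed in $V^*$. For the second, we may assume that $\|u_k\|_V$ has a finite limit and that $u_k\rightarrow\tilde u$ weakly in $V$ and strongly in $L^p(\Omega)$. Then $Ju_k\rightarrow J\tilde u$ in $L^q(\Omega)$, so $\tilde u=u$, and the norm of $V$ is weakly lower semicontinuous.
\end{proof}

\begin{lem}\label{Chain}
Let $v:[s,t]\rightarrow L^p(\Omega)$ belong to $L^p(s,t;V)$. Suppose that $Jv(r)=Jv(s)+\int_s^r\xi$ for all $r\in[s,t]$, where $\xi\in L^q(s,t;V^*)$. Then
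$$
\|v(t)\|_p^p-\|v(s)\|_p^p=q\int_s^t\langle\xi,v\rangle\,dr.
$$
\end{lem}
\begin{proof}
For $r<s$, set $v(r):=v(s)$ and $\xi(r):=0$. Write $N:=\|v\|_p^p$ and $\xi_h(r):=\frac1h\int_{r-h}^r\xi$, where $0<h<t-s$. By \eqref{YoungJ}, $N(r)-N(r-h)\le qh\langle\xi_h(r),v(r)\rangle$ for almost every $r\in(s,t)$. Integrating,
$$
\frac1h\int_{t-h}^tN\,dr-N(s)\le q\int_s^t\langle\xi_h,v\rangle\,dr.
$$
As $h\rightarrow0$, $\xi_h\rightarrow\xi$ in $L^q(s,t;V^*)$, and $N$ is lower semicontinuous by Lemma \ref{LSC}. Hence $N(t)-N(s)\le q\int_s^t\langle\xi,v\rangle\,dr$. The same inequality for the reversed path $r\mapsto v(s+t-r)$ is the opposite one.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{Mono}
Let $v$ be a weak solution of \eqref{IVP}, and set $N(t):=\|v(t)\|_p^p$ and $E(t):=\|v(t)\|_V^p\in[0,\infty]$. For all $0\le s<t$,
\begin{equation}\label{Energy}
N(s)-N(t)=q\int_s^tE\,dr\qquad\text{and}\qquad E(t)\le E(s).
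\end{equation}
\end{prop}
\begin{proof}
The identity is Lemma \ref{Chain} with $\xi=-Av$. By Lemma \ref{LSC}, $E$ is lower semicontinuous, so it attains its minimum over $[s,t]$ at some time $\sigma$. This minimum is finite because $E$ is integrable. It suffices to show that $E(t)\le E(\sigma)$, and we may assume $\sigma<t$. Using in turn the identity just proved, \eqref{YoungJ}, \eqref{Eqn} and \eqref{YoungA}, we find
\begin{align*}
\int_\sigma^tE\,dr=\frac{N(\sigma)-N(t)}{q}&\le\langle Jv(\sigma)-Jv(t),v(\sigma)\rangle\\
&=\int_\sigma^t\langle Av(r),v(\sigma)\rangle\,dr\le\frac1q\int_\sigma^tE\,dr+\frac{t-\sigma}{p}E(\sigma).
\end{align*}
That is, $\int_\sigma^t(E(r)-E(\sigma))\,dr\le0$. The integrand is nonnegative, so $E=E(\sigma)$ almost everywhere in $(\sigma,t)$. Lower semicontinuity at $t$ now gives $E(t)\le E(\sigma)$.
\end{proof}

\section{Large time behavior}\label{Large}
\begin{proof}[Proof of Theorem \ref{Main}(i)]
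1. Set $z(t):=e^{\lambda_pt/(p-1)}v(t)$, so that $\|z(t)\|_p^p=e^{q\lambda_pt}N(t)$. By \eqref{Energy} and \eqref{Poincare}, $N$ is locally absolutely continuous and $N'=-qE\le-q\lambda_pN$ almost everywhere. Thus $\|z(t)\|_p^p$ is nonincreasing; call its limit $S$. For $0<h<t$, \eqref{Energy} also gives $qhE(t)\le N(t-h)-N(t)$, or equivalently
\begin{equation}\label{Tauber}
\|z(t)\|_V^p\le\frac{e^{q\lambda_ph}\|z(t-h)\|_p^p-\|z(t)\|_p^p}{qh}.
\end{equation}
Letting first $t\rightarrow\infty$ and then $h\rightarrow0$, we obtain
\begin{equation}\label{Limsup}
\limsup_{t\rightarrow\infty}\|z(t)\|_V^p\le\lambda_pS.
\end{equation}
If $S=0$, then $z(t)\rightarrow0$ in $V$ and we are done. Assume from now on that $S>0$.

\par 2. By \eqref{Limsup}, any sequence of times tending to $\infty$ has a subsequence $(t_k)$ along which $z(t_k)$ converges to some $u$, weakly in $V$ and strongly in $L^p(\Omega)$. Then $\|u\|_p^p=S$ and
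$$
\lambda_pS\le\|u\|_V^p\le\liminf_{k\rightarrow\infty}\|z(t_k)\|_V^p\le\limsup_{k\rightarrow\infty}\|z(t_k)\|_V^p\le\lambda_pS.
$$
So $u$ is extremal, and $z(t_k)\rightarrow u$ strongly in $V$ by uniform convexity. Fix one such $u$. By \eqref{Simple}, every other limit obtained in this way is $u$ or $-u$. The function $f(t):=\langle Jz(t),u\rangle$ is continuous by \eqref{Eqn}, and $f(t_k)\rightarrow\pm S$ whenever $z(t_k)\rightarrow\pm u$. Hence $|f(t)|\rightarrow S>0$, and $f$ has a constant sign for large $t$. This excludes the limit $-u$, and therefore $z(t)\rightarrow u$ in $V$ as $t\rightarrow\infty$.

\par 3. Since $\|z(t)\|_p^p\ge S>0$, we have $v(t)\not\equiv0$ for all $t\ge0$. The quotients in \eqref{Quotients} do not change when $v$ is replaced by $z$. Moreover, $z(t)\rightarrow u$ in $V$, and so $Jz(t)\rightarrow Ju$ in $L^q(\Omega)$ and in $V^*$. The first quotient thus tends to $\|u\|_V^p/\|u\|_p^p=\lambda_p$, and the second to $\|u\|_p^p/\|Ju\|_*^q$. Finally,
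$$
\langle Ju,\phi\rangle\le\|u\|_p^{p-1}\|\phi\|_p\le\lambda_p^{-1/p}\|u\|_p^{p-1}\|\phi\|_V\quad(\phi\in V),
$$
with equality for $\phi=u$. It follows that $\|Ju\|_*^q=\lambda_p^{-q/p}\|u\|_p^p=\|u\|_p^p/\mu_p$.
\end{proof}

The minimum point argument has one more consequence, which the proof above does not need. The Rayleigh quotient $E/N$ is known to decrease along smooth solutions, and \cite[Remark 2.6]{HL} leaves open whether it does so along all weak solutions. It does.

\begin{prop}
If $v$ is a weak solution of \eqref{IVP} with $g\not\equiv0$, then $N>0$ and $R:=E/N$ is nonincreasing on $[0,\infty)$.
\end{prop}
\begin{proof}
Let $[0,T)$ be the maximal interval on which $N>0$; there $R$ is lower semicontinuous. Given $0\le s<t<T$, let $\sigma$ minimize $R$ over $[s,t]$, and suppose $\sigma<t$. By \eqref{Energy}, $(N^{1/q})'=-R^{1/p}E^{1/q}$. H\"older's inequality and \eqref{Eqn} then give
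\begin{align*}
N(\sigma)^{1/p}\int_\sigma^tR^{1/p}E^{1/q}dr&=N(\sigma)-N(t)^{1/q}N(\sigma)^{1/p}\\
&\le\langle Jv(\sigma)-Jv(t),v(\sigma)\rangle\le E(\sigma)^{1/p}\int_\sigma^tE^{1/q}dr.
\end{align*}
So $\int_\sigma^t(R^{1/p}-R(\sigma)^{1/p})E^{1/q}dr\le0$. As $E>0$, this forces $R=R(\sigma)$ almost everywhere in $(\sigma,t)$. Hence $R(t)\le R(\sigma)\le R(s)$, which also holds if $\sigma=t$. Now fix $s\in(0,T)$ with $R(s)<\infty$. On $(s,T)$ we have $N'=-qRN\ge-qR(s)N$, so $N$ cannot reach zero in finite time and $T=\infty$.
\end{proof}

\section{Related flows}\label{Related}
The proof of Theorem \ref{Main} uses little about $V$ and $A$. It needs $V$ to be a separable, uniformly convex Banach space, compactly and densely embedded in $L^p(\Omega)$. It needs $A$ to be the derivative of $\frac1p\|\cdot\|_V^p$, and it needs \eqref{Simple}.

\medskip
\par {\bf Robin and fractional problems}. These requirements are met by $V=W^{1,p}(\Omega)$ and by $V=W^{s,p}_0(\Omega)$, with
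$$
\|u\|_V^p=\int_\Omega|Du|^pdx+\beta\int_{\partial\Omega}|u|^pd\mathcal H^{n-1}\quad\text{and}\quad\|u\|_V^p=\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+ps}}dxdy,
$$
respectively. In the first case $\beta>0$ and $\partial\Omega$ is $C^1$; in the second $0<s<1$. References for simplicity are given in \cite[Sections 4 and 6]{HL}; see also \cite{FP}. The same proof therefore yields Theorems 2 and 4 of \cite{HL}, with convergence in $V$ for every weak solution.

\medskip
\par {\bf Neumann problem}. Here $V=W^{1,p}(\Omega)$ with $\partial\Omega$ of class $C^1$, and both the solutions and the Poincar\'e inequality carry the constraint $\int_\Omega Ju\,dx=0$. Take $E(t):=\|Dv(t)\|_p^p$. This is still lower semicontinuous, since $v$ is bounded in $L^p(\Omega)$, and \eqref{YoungA} holds for the seminorm $\|D\cdot\|_p$. So Proposition \ref{Mono} is unchanged. The constraint survives rescaling and $L^p$ limits, so steps 1 and 2 apply when \eqref{Simple} is assumed, as it is in \cite[Theorem 3]{HL}. In step 3 one uses the dual norm $\sup\{\langle\,\cdot\,,\phi\rangle:\|D\phi\|_p\le1\}$, after adding a constant to $\phi$ so that it satisfies the constraint. This gives the limits in that theorem for every weak solution.

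\appendix

\section{Existence}\label{Exist}
We use the implicit time scheme, and identify its limit by the case of equality in Young's inequality. This device is due to De Giorgi; see \cite{AGS}.

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
1. Fix $\tau>0$ and put $u_0:=g$. For $k\ge1$, let $u_k$ minimize the coercive convex functional $\frac1p\|u\|_p^p+\frac\tau p\|u\|_V^p-\langle Ju_{k-1},u\rangle$ over $V$. Then $Ju_k-Ju_{k-1}=-\tau Au_k$. Pairing with $u_k$ and using \eqref{YoungJ},
$$
\|u_k\|_p^p+q\tau\|u_k\|_V^p\le\|u_{k-1}\|_p^p.
$$
Let $v_\tau:=u_k$ on $((k-1)\tau,k\tau]$ and $w_\tau(t):=Jg-\int_0^tAv_\tau\,dr$. Thus $w_\tau$ is the piecewise affine interpolation of the values $w_\tau(k\tau)=Ju_k$. It stays in the ball $B:=\{f:\|f\|_q\le\|Jg\|_q\}$, which is compact in $V^*$, and
\begin{equation}\label{Bound}
\int_0^\infty\|w_\tau'\|_*^q\,dt=\int_0^\infty\|v_\tau\|_V^p\,dt\le\frac1q\|g\|_p^p.
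\end{equation}

\par 2. By \eqref{Bound}, $\|w_\tau(t)-w_\tau(s)\|_*\le C|t-s|^{1/p}$ with $C$ independent of $\tau$. The Arzel\`a--Ascoli theorem and reflexivity provide a sequence $\tau\rightarrow0$ and a path $w:[0,\infty)\rightarrow B$ such that $w_\tau\rightarrow w$ locally uniformly in $V^*$ and $w_\tau'\rightharpoonup w'$ in $L^q(0,\infty;V^*)$. Set $v:=J^{-1}w$. Then $v(0)=g$ and $v$ is bounded in $L^p(\Omega)$. Since $\|Jv_\tau(t)-w_\tau(t)\|_*\le C\tau^{1/p}$, we have $Jv_\tau(t)\rightarrow Jv(t)$ in $V^*$ for each $t>0$. By \eqref{Bound}, weak lower semicontinuity, Lemma \ref{LSC} and Fatou's lemma,
\begin{equation}\label{Bound2}
\int_0^\infty\left(\frac1q\|w'\|_*^q+\frac1p\|v\|_V^p\right)dt\le\frac1q\|g\|_p^p.
\end{equation}
The path $w$ is weakly continuous in $L^q(\Omega)$. Pettis's theorem shows that $v$ is measurable into $L^p(\Omega)$, and then into $V$ because $L^q(\Omega)$ is dense in $V^*$. So $v\in L^p(0,\infty;V)$.

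\par 3. By \eqref{Poincare} and \eqref{Bound2}, $\|v(t_j)\|_p\rightarrow0$ along some sequence $t_j\rightarrow\infty$. Applying Lemma \ref{Chain} on $[0,t_j]$ gives $\frac1q\|g\|_p^p=-\int_0^\infty\langle w',v\rangle\,dt$. Hence \eqref{Bound2} reads
$$
\int_0^\infty\left(\frac1q\|w'\|_*^q+\frac1p\|v\|_V^p+\langle w',v\rangle\right)dt\le0.
$$
By Young's inequality, the integrand is nonnegative, and remains so when $v(t)$ is replaced by any $\phi\in V$. For almost every $t$ it therefore vanishes, and $v(t)$ minimizes $\frac1p\|\phi\|_V^p+\langle w'(t),\phi\rangle$ over $\phi\in V$. The Euler--Lagrange equation is $Av(t)+w'(t)=0$. This proves \eqref{Eqn}, so $v$ is a weak solution.
\end{proof}

\end{document}
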